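\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{\max}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{A short proof of global solvability for a tumor invasion model\\
with angiogenesis and taxis cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Surulescu and Winkler proved global existence and uniqueness of classical solutions to a planar
PDE-ODE system in which tumor cells follow tissue and endothelial cells, while the latter follow a
signal released by the tumor. We give a short proof of their theorem. A shifted entropy controls the
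signal and the endothelial cells using only the total mass of the tumor. Two linear estimates, applied
to each cell population in turn, then exclude blow-up. The argument needs no growth conditions on the
tactic sensitivities.
\end{abstract}

\section{Introduction and model}

\subsection{Motivation and previous results}

A growing tumor secretes vascular endothelial growth factor (VEGF). Endothelial cells move towards this
signal and consume it. Tumor cells, for their part, move towards the endothelial cells and along
gradients of the tissue, which they degrade. Surulescu and Winkler \cite{SW} derived a model for this
taxis cascade and proved its global classical solvability in convex planar domains. We know of no other
proof of their result.

The model contains a chemotaxis-consumption system with a source in the signal equation. Without the
source, this system has a well-known entropy \cite{DLM,W12,TW12}, which bounds the signal gradient in
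space-time $L^4$ and so leads to regularity in two dimensions. Corr\^ea Vianna Filho and
Guill\'en-Gonz\'alez \cite{CG23} removed the singularity of the entropy at vanishing signal by adding a
constant to the signal; they also used this device in the presence of a bilinear control \cite{CG24}.
The exact functional used below appears in \cite[Lemmas 2.4 and 2.6]{SWY}, where Shi, Wang and Yang
treat the source-free system in all dimensions. Thus the functional is not new. Our point is that it
tolerates a merely square integrable source, and that this decouples the estimates for the cascade. No
result of these papers is assumed below.

\subsection{The model}

Let $u$, $v$ and $w$ be the densities of tumor cells, endothelial cells and tissue, and let $z$ be the
VEGF concentration. In a smoothly bounded domain $\Omega\subset\R^2$, the problem analyzed in \cite{SW} is
\begin{equation}\label{0}
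\left\{\begin{array}{ll}
u_t=\Delta u-\na\cdot\big(u\chi(v,w)\na v\big)-\na\cdot\big(u\xi(v,w)\na w\big), & x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-\na\cdot(v\na z), & x\in\Omega,\ t>0,\\[1mm]
w_t=-\psi(uw), & x\in\Omega,\ t>0,\\[1mm]
z_t=\Delta z-vz+\phi(u), & x\in\Omega,\ t>0,\\[1mm]
\partial_\nu u-u\chi(v,w)\partial_\nu v-u\xi(v,w)\partial_\nu w=\partial_\nu v=\partial_\nu z=0,\quad
 & x\in\pO,\ t>0,\\[1mm]
(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x), & x\in\Omega.
\end{array}\right.
\end{equation}

\section{Global existence and uniqueness}

\subsection{Main result}

As in \cite{SW}, we assume that for some $\vt\in(0,1)$,
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0,v_0,w_0,z_0\in C^{2+\vt}(\bom)\text{ are nonnegative with zero normal derivative on }\pO,\\[1mm]
u_0\not\equiv0,\quad v_0\not\equiv0,\quad z_0\not\equiv0,
\end{array}\right.
\end{equation}
and that
\begin{equation}\label{reg}
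\phi\in C^1([0,\infty)),\quad \psi\in C^3([0,\infty)),\quad
\chi\in C^2([0,\infty)^2),\quad \xi\in C^3([0,\infty)^2).
\end{equation}
The remaining hypotheses of \cite[Theorem 2.1]{SW} are that, for some $C>0$ and all $v,w,s\ge0$,
\begin{equation}\label{SWhyp}
\begin{gathered}
(v+1)|\chi(v,w)|+|\xi(v,w)|+|\xi_v(v,w)|\le C,\\
0\le s\psi'(s)\le C,\qquad \phi(s)\ge0,\qquad s|\phi'(s)|\le C.
\end{gathered}
\end{equation}
A condition on $\psi(0)$ is left tacit there: the proof uses both $\psi\ge0$ and $w\ge0$, which amounts
to $\psi(0)=0$. Some such condition is necessary. If \eqref{SWhyp} holds and $\psi(0)>0$, then a
nonnegative solution satisfies $w_t\le-\psi(0)$ and cannot be global. We cover all the other cases, that
is, $\psi(0)\le0$.

Under \eqref{SWhyp}, the function $\psi$ is nondecreasing, and $\phi$ and $\psi$ grow at most
logarithmically. Hence \eqref{SWhyp} and $\psi(0)\le0$ imply that for some $K>0$ and $p>4$,
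\begin{equation}\label{growth}
\psi(0)\le0,\qquad -K\le\psi(s)\le K(1+s)^{\frac12},\qquad 0\le\phi(s)\le K(1+s)^{\frac1p}
\qquad\text{for all } s\ge0.
\end{equation}
This is all we need, so the following statement contains the theorem of Surulescu and Winkler.

\begin{Theorem}\label{main}
Let $\Omega\subset\R^2$ be a smoothly bounded convex domain, and assume \eqref{reg} and \eqref{growth}.
Then for all initial data satisfying \eqref{init}, problem \eqref{0} has exactly one classical solution
$(u,v,w,z)\in\big(C^{2,1}(\bom\times[0,\infty))\big)^4$ with nonnegative components.
\end{Theorem}

\noindent
{\bf Difficulties and ideas.}\quad
The first difficulty is the feedback from $u$ to $z$. In \cite{SW} the entropy
$\io v\ln v+2\io|\na\sqrt z|^2$ is used, and the source enters its derivative through
$\io\phi'(u)\na u\cdot\na\ln z$. This calls for prior estimates of $\na\ln z$, $\na\ln v$, $\na w$ and
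$\na\ln u$, which involve all four equations. For the shifted entropy we obtain directly
\begin{equation}\label{idea}
\frac{d}{dt}\bigg\{\io v\ln v+2\io\big|\na\sqrt{1+z}\big|^2\bigg\}
+\frac1{16}\io\frac{|\na z|^4}{(1+z)^3}\le\io\phi^2(u),
\end{equation}
and the right-hand side is bounded by conservation of mass (Lemma \ref{lem_ent}).

The second difficulty is haptotaxis. We keep the substitution $a=ue^{-\Xi(v,w)}$ of \cite{SW}, which
extends that of \cite{FFH,FT}. Conservation of mass also bounds $w_t$ in $L^2(\Omega)$, so the equation
for $a$ can be treated as a \emph{linear} one, of the same form as the equation for $v$. One Moser
iteration and one maximal regularity estimate then serve for both populations (Lemmas \ref{lem_moser}
and \ref{lem_max}). The latter estimate bounds $\na a$ linearly in terms of $\na w$, so Gronwall's lemma
finishes the proof.

\subsection{Reformulation of the problem. Local existence}

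We fix $p>4$ as in \eqref{growth} and, decreasing $\vt$ if necessary, assume that $\vt<1-\frac4p$. We
write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and put
\[
Q_T:=\Omega\times(0,T),\qquad X_T:=C^0([0,T];C^1(\bom)),\qquad
W_T:=\{y:\ y,\na y,D^2y,y_t\in L^p(Q_T)\}.
\]
Constants $C$ may change from line to line. Besides the maximum principle, we use three standard facts,
two of which concern the problem
\begin{equation}\label{heat}
y_t-\Delta y=f\ \text{ in }Q_T,\qquad \partial_\nu y=0\ \text{ on }\pO\times(0,T),\qquad y(\cdot,0)=y_0,
\end{equation}
with $y_0\in C^2(\bom)$ and $\partial_\nu y_0=0$ on $\pO$.
\begin{itemize}
\item[(P1)] If $y\in W_T$, then $y$ and $\na y$ lie in $C^{\vt,\vt/2}(\overline{Q_T})$, with norms at
most $C(T)\|y\|_{W_T}$ (\cite[Lemma II.3.3]{LSU}).
\item[(P2)] If $f\in L^p(Q_T)$, then \eqref{heat} has a unique solution $y\in W_T$, and
$\|y\|_{W_T}\le C(T)\big(\|y_0\|_{C^2(\bom)}+\|f\|_{L^p(Q_T)}\big)$ (\cite[\S IV.9]{LSU}, \cite{DHP}).
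\item[(P3)] If $y_0\in C^{2+\vt}(\bom)$ and $f\in C^{\vt,\vt/2}(\overline{Q_T})$, then this solution lies
in $C^{2+\vt,1+\vt/2}(\overline{Q_T})$ (\cite[Theorem IV.5.3]{LSU}).
\end{itemize}
For $T\le T_0$ we may extend $f$ by zero and apply (P2) and (P1) on $Q_{T_0}$. This gives
\begin{equation}\label{MR}
\|y\|_{W_T}+T^{-\frac\vt2}\|y-y_0\|_{X_T}\le C(T_0)\big(\|y_0\|_{C^2(\bom)}+\|f\|_{L^p(Q_T)}\big)
\qquad\text{for all }T\in(0,T_0].
\end{equation}

Extend $\phi,\psi,\chi,\xi$ to all real arguments, keeping the regularity in \eqref{reg}, and set
\[
\Xi(v,w):=\int_0^w\xi(v,s)\,ds,\qquad \kappa:=\chi-\Xi_v,\qquad \rho:=e^{\Xi(v,w)},\qquad a:=\frac u\rho.
\]
Then $\na u-u\chi\na v-u\xi\na w=\rho(\na a-a\kappa\na v)$, so the first equation in \eqref{0} becomes
\begin{equation}\label{div}
(\rho a)_t=\na\cdot\big(\rho(\na a-a\kappa\na v)\big),
\end{equation}
and the boundary conditions become $\partial_\nu a=\partial_\nu v=\partial_\nu z=0$. With these boundary
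conditions and with $a_0:=u_0e^{-\Xi(v_0,w_0)}$, problem \eqref{0} is equivalent to
\begin{equation}\label{0a}
\left\{\begin{array}{l}
z_t-\Delta z=-vz+\phi(\rho a),\\[1mm]
v_t-\Delta v=-\na v\cdot\na z-v\Delta z,\\[1mm]
a_t-\Delta a=F-a\kappa\Delta v-a\Xi_vv_t,\\[1mm]
w_t=G.
\end{array}\right.
\end{equation}
Here $G:=-\psi(awe^{\Xi(v,w)})$ is a $C^3$ function of $(a,v,w)$, and
\begin{equation}\label{F}
F:=(\Xi_v\na v+\xi\na w)\cdot(\na a-a\kappa\na v)
-(\kappa\na a+a\kappa_v\na v+a\kappa_w\na w)\cdot\na v-a\xi G
\end{equation}
is a $C^1$ function of $(a,v,w,\na a,\na v,\na w)$. The system \eqref{0a} is triangular in its highest
derivatives, so the usual contraction argument applies. We include it for completeness.

\begin{Lemma}\label{lem_loc}
There are $\tm\in(0,\infty]$ and a solution $(a,v,w,z)\in\big(C^{2,1}(\bom\times[0,\tm))\big)^4$ of the
initial-boundary value problem for \eqref{0a}, unique in this class. Its components are nonnegative, and
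with $u=\rho a$,
\begin{equation}\label{mass}
\io u(\cdot,t)=\io u_0\quad\text{and}\quad w(\cdot,t)\le\|w_0\|_\infty+Kt\qquad\text{for all }t\in(0,\tm).
\end{equation}
If $\tm<\infty$, then at least one of $a,v,z$ does not belong to $W_{\tm}$.
\end{Lemma}

\begin{proof}
Call $U_0=(a_0,v_0,w_0,z_0)$ \emph{admissible} if its components are nonnegative, $w_0\in C^2(\bom)$, and
$a_0,v_0,z_0\in C^{2+\vt}(\bom)$ have zero normal derivative. Our data are admissible by \eqref{init}.
Call $U=(a,v,w,z)$ a \emph{strong solution} on $[0,T]$ if $a,v,z\in W_T$ and $w\in X_T$ satisfy
\eqref{0a} with its initial and boundary conditions, the last equation in the form $w=w_0+\int_0^tG$.
Every $C^{2,1}$ solution is strong. Taking the gradient of the equation for $w$ and solving the resulting
linear ODE, we see that strong solutions satisfy
\begin{equation}\label{gradw}
\na w(\cdot,t)=e^{\int_0^tG_w}\,\na w_0+\int_0^te^{\int_s^tG_w}\,(G_a\na a+G_v\na v)(\cdot,s)\,ds.
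\end{equation}

\emph{Step 1: contraction.} Let $U_0$ be admissible, let $T\le1$, and let $S$ be the closed ball of radius
$1$ about $U_0$ in $X_T^4$. For $U\in S$, define $\hat U$ by solving, in this order and with the given
initial and boundary conditions,
\begin{align*}
\hat z_t-\Delta\hat z&=-vz+\phi(\rho a), &
\hat v_t-\Delta\hat v&=-\na v\cdot\na z-v\Delta\hat z,\\
\hat a_t-\Delta\hat a&=F-a\kappa\Delta\hat v-a\Xi_v\hat v_t, &
\hat w_t&=G.
\end{align*}
All expressions without a hat are evaluated at $U$. They, and also $\na(G(a,v,w))$, are $C^1$ functions
of $(U,\na U)$, and hence bounded Lipschitz maps from $S$ to $L^\infty(Q_T)$. Applying \eqref{MR}
successively, we find that $\hat z$, $\hat v$ and $\hat a$ are bounded Lipschitz functions of $U\in S$ with
values in $W_T$, and that
\[
\|\hat U-U_0\|_{X_T^4}\le CT^{\frac\vt2},\qquad
\|\hat U_1-\hat U_2\|_{X_T^4}\le CT^{\frac\vt2}\|U_1-U_2\|_{X_T^4},
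\]
all constants being independent of $T$. For small $T$, Banach's theorem gives a unique fixed point, which
is a strong solution. Any strong solution lies in $S$ when $T$ is small enough, and so agrees with this
one near $t=0$.

\emph{Step 2: regularity and sign.} Let $U$ be a strong solution on some $[0,T]$ with admissible data. By
(P1), the functions $a,v,z$ and their gradients lie in $C^{\vt,\vt/2}(\overline{Q_T})$. So does $w$, being
Lipschitz, and so does $\na w$, by \eqref{gradw}. Applying (P3) to $z$, then $v$, then $a$, we obtain
$z,v,a\in C^{2+\vt,1+\vt/2}(\overline{Q_T})$. Now the right-hand side of \eqref{gradw} is continuously
differentiable in $x$, so $w\in C^{2,1}(\overline{Q_T})$.

The equations for $v$ and $a$ can be read as linear homogeneous equations with bounded coefficients. The
maximum principle gives $v,a\ge0$, and then $z\ge0$ since $\phi\ge0$. As $G(a,v,0)=-\psi(0)\ge0$, ODE
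comparison gives $w\ge0$. Hence $U(\cdot,t)$ is admissible for every $t\in[0,T]$.

\emph{Step 3: continuation.} By Step 2 we can restart Step 1 at any $t\in[0,T]$. Thus strong solutions
are unique, and each of them extends beyond its final time. Let $[0,\tm)$ be the union of their intervals
of existence. Integrating \eqref{div} and using $w_t\le K$ gives \eqref{mass}.

Suppose that $\tm<\infty$ and $a,v,z\in W_{\tm}$. By (P1), \eqref{mass} and \eqref{gradw}, the functions
$w$, $w_t$, $\na w$ and $(\na w)_t$ are bounded, so $w\in X_{\tm}$. Then $U$ is a strong solution on
$[0,\tm]$ and extends further, which is impossible.
\end{proof}

From now on $(a,v,w,z)$ is this solution and $u=\rho a$. By \eqref{growth} we have
$\phi^p(u)\le K^p(1+u)$ and $w_t^2\le K^2(1+uw)$. Therefore \eqref{mass} shows that
\begin{equation}\label{basic}
\text{if }\tm<\infty,\quad\text{then}\quad
\sup_{t\in(0,\tm)}\big\{\|\phi(u)\|_p+\|w\|_\infty+\|w_t\|_2\big\}<\infty.
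\end{equation}

\subsection{A space-time $L^4$ bound for $\na z$}

Convexity enters only through the classical inequality
\begin{equation}\label{convex}
\io|D^2\sigma|^2\le\io|\Delta\sigma|^2
\qquad\text{for }\sigma\in C^2(\bom)\text{ with }\partial_\nu\sigma=0\text{ on }\pO
\end{equation}
(\cite[Theorem 3.1.1.1]{Gr}). It yields the following variant of a functional inequality from \cite{W12}.

\begin{Lemma}\label{lem_ineq}
Let $\sigma\in C^2(\bom)$ be positive with $\partial_\nu\sigma=0$ on $\pO$, and put
\[
A:=\io|\Delta\sigma|^2,\qquad I:=\io\frac{|\na\sigma|^2}{\sigma}\Delta\sigma,\qquad
B:=\io\frac{|\na\sigma|^4}{\sigma^2}.
\]
Then $B\le A+4I$.
\end{Lemma}

\begin{proof}
Let $J:=\io\sigma^{-1}\na\sigma\cdot(D^2\sigma\,\na\sigma)$. The divergence theorem for the field
$\sigma^{-1}|\na\sigma|^2\na\sigma$ gives $I+2J-B=0$. The $2\times2$ matrix
$M:=D^2\sigma-\sigma^{-1}\na\sigma\otimes\na\sigma$ satisfies $(\operatorname{tr}M)^2\le2|M|^2$. Hence, by
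\eqref{convex},
\[
A-2I+B=\io(\operatorname{tr}M)^2\le2\io|M|^2=2\bigg\{\io|D^2\sigma|^2-2J+B\bigg\}\le2A+2I.\qedhere
\]
\end{proof}

We can now prove the key estimate.

\begin{Lemma}\label{lem_ent}
If $\tm<\infty$, then $z\in L^\infty(Q_{\tm})$ and $\na z\in L^4(Q_{\tm})$.
\end{Lemma}

\begin{proof}
By \eqref{basic} and (P1)--(P3), the solution of \eqref{heat} with $f=\phi(u)$ and $y_0=z_0$ is bounded in
$Q_{\tm}$ and classical for $t<\tm$. It dominates $z$ because $vz\ge0$. Thus $z$ is bounded.

The function $\sigma:=\sqrt{1+z}\ge1$ has zero normal derivative and solves
\[
\sigma_t=\Delta\sigma+\frac{|\na\sigma|^2}{\sigma}-\frac v2\Big(\sigma-\frac1\sigma\Big)+\frac{\phi(u)}{2\sigma}.
\]
Multiply by $-4\Delta\sigma$ and integrate. With the notation of Lemma \ref{lem_ineq}, an integration by
parts and Young's inequality give
\begin{align*}
2\frac{d}{dt}\io|\na\sigma|^2+4A+4I
&=2\io v\Big(\sigma-\frac1\sigma\Big)\Delta\sigma-2\io\frac{\phi(u)}\sigma\Delta\sigma\\
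&\le-2\io\Big(\sigma-\frac1\sigma\Big)\na v\cdot\na\sigma
-2\io v\Big(1+\frac1{\sigma^2}\Big)|\na\sigma|^2+A+\io\phi^2(u).
\end{align*}
Since $v_0\not\equiv0$, the strong maximum principle gives $v>0$ in $\bom\times(0,\tm)$. As
$\na z=2\sigma\na\sigma$,
\[
\frac{d}{dt}\io v\ln v=-\io\frac{|\na v|^2}{v}+2\io\sigma\na v\cdot\na\sigma.
\]
When we add the two relations, the terms $\pm2\io\sigma\na v\cdot\na\sigma$ cancel, and the remaining
mixed term completes a square. Thus $E:=\io v\ln v+2\io|\na\sigma|^2$ satisfies
\begin{equation}\label{E}
E'+3A+4I\le-\io v\,\Big|\frac{\na v}v-\frac{\na\sigma}\sigma\Big|^2
-\io v\Big(2+\frac1{\sigma^2}\Big)|\na\sigma|^2+\io\phi^2(u).
\end{equation}
By Lemma \ref{lem_ineq} this implies $E'+B\le\io\phi^2(u)$, which is \eqref{idea}. The function $E$ is
continuous on $[0,\tm)$ and at least $-|\Omega|/e$, so \eqref{basic} yields $\int_0^{\tm}B\,dt<\infty$.
Since $16B=\io(1+z)^{-3}|\na z|^4$ and $z$ is bounded, the claim follows.
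\end{proof}

\subsection{Two estimates for linear equations}

We recall the planar Gagliardo--Nirenberg inequalities \cite{Ni}
\begin{equation}\label{GN}
\|\eta\|_4^2\le C\|\eta\|_{W^{1,2}}\|\eta\|_2,\qquad
\|\eta\|_4^2\le C\|\eta\|_{W^{1,2}}^{\frac32}\|\eta\|_1^{\frac12},\qquad
\|\na\eta\|_{2p}^2\le C\|\eta\|_{W^{2,p}}\|\eta\|_\infty.
\end{equation}
The first two give a weighted version of the Moser--Alikakos iteration \cite{Al}. The testing procedure
is the one used for $a$ in \cite[Lemma 2.14]{SW}, but here the recursion is linear.

\begin{Lemma}\label{lem_moser}
Let $T<\infty$. On $\bom\times[0,T)$, let $\mu$ be a $C^1$ function lying between two positive constants,
let $b$ be a vector field with $b$ and $\na b$ continuous, and let $y\ge0$ be a $C^{2,1}$ solution of
\[
(\mu y)_t=\na\cdot\big(\mu(\na y-yb)\big)\ \text{ in }Q_T,\qquad
(\na y-yb)\cdot\nu=0\ \text{ on }\pO\times(0,T).
\]
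Put $g(t):=\big\|1+|b(\cdot,t)|^2+|\mu_t(\cdot,t)|\big\|_2$.
\begin{itemize}
\item[(i)] If $g\in L^2(0,T)$, then $\sup_{t<T}\|y(\cdot,t)\|_q<\infty$ for every $q\in[2,\infty)$.
\item[(ii)] If $g\in L^4(0,T)$, then $y$ is bounded.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $q\ge2$, $\eta:=y^{q/2}$ and $c:=\inf\mu$. Constants in this proof do not depend on $q$. By Young's
inequality,
\begin{align*}
\frac{d}{dt}\io\mu y^q&=-q(q-1)\io\mu y^{q-2}\na y\cdot(\na y-yb)-(q-1)\io\mu_ty^q\\
&\le-\frac{q(q-1)}2\io\mu y^{q-2}|\na y|^2+q^2\io\big(\mu|b|^2+|\mu_t|\big)y^q.
\end{align*}
Since $\frac{q(q-1)}2y^{q-2}|\na y|^2\ge|\na\eta|^2$, the Cauchy--Schwarz inequality gives
\[
\frac{d}{dt}\io\mu\eta^2+c\|\eta\|_{W^{1,2}}^2\le Cq^2g\,\|\eta\|_4^2.
\]
Inserting the first or the second inequality of \eqref{GN} and absorbing the $W^{1,2}$ norm, we obtain
\begin{equation}\label{two}
\frac{d}{dt}\io\mu\eta^2\le Cq^4g^2\io\mu\eta^2
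\qquad\text{and}\qquad
\frac{d}{dt}\io\mu\eta^2\le Cq^8g^4\|\eta\|_1^2.
\end{equation}
The first of these and Gronwall's lemma prove (i).

For (ii), let $m_q:=\max\{\|y(\cdot,0)\|_\infty,\ \sup_{t<T}\|y(\cdot,t)\|_q\}$, which is finite by (i).
For $q\ge4$ we have $\|\eta\|_1^2\le m_{q/2}^q$. Integrating the second inequality in \eqref{two}
therefore gives $m_q\le(Cq^8)^{1/q}m_{q/2}$ with some $C\ge1$. Hence
\[
m_{2^k}\le m_2\prod_{j=2}^\infty\big(C\,2^{8j}\big)^{2^{-j}}<\infty\qquad\text{for all }k\ge2,
\]
and (ii) follows on letting $k\to\infty$.
\end{proof}

Once a solution is bounded, maximal regularity and interpolation control its derivatives. This argument
also underlies \cite[Lemmas 2.12 and 2.18]{SW}. We keep the upper time limit variable in order to apply
Gronwall's lemma later.

\begin{Lemma}\label{lem_max}
Let $T<\infty$, and let $y\in C^{2,1}(\bom\times[0,T))$ be bounded with $\partial_\nu y=0$ on $\pO$.
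Suppose that
\[
|y_t-\Delta y|\le\beta\,(1+|\na y|)+h,
\]
where $\beta\in C^0(\bom\times[0,T))$ and $h\in L^p(Q_T)$. Then there is $C>0$ such that
\[
\|y\|_{W_t}+\|\na y\|_{L^{2p}(Q_t)}^2\le C\big(1+\|\beta\|_{L^{2p}(Q_t)}^2\big)\qquad\text{for all }t\in(0,T).
\]
\end{Lemma}

\begin{proof}
For $t<T$, the number $N:=1+\|y\|_{W_t}$ is finite. Raising the third inequality of \eqref{GN} to the
power $p$ and integrating in time gives $\big\|1+|\na y|\big\|_{L^{2p}(Q_t)}^2\le CN$. By \eqref{MR} and
H\"older's inequality,
\[
N\le C+C\|\beta\|_{L^{2p}(Q_t)}N^{\frac12},
\]
with $C$ independent of $t$. Young's inequality completes the proof.
\end{proof}

\subsection{Maximal Sobolev regularity of $z$, $v$ and $a$. Proof of Theorem \ref{main}}

We apply the two linear estimates first to the endothelial cells.

\begin{Lemma}\label{lem_v}
If $\tm<\infty$, then $z,v\in W_{\tm}$.
\end{Lemma}

\begin{proof}
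By Lemma \ref{lem_ent}, we may use Lemma \ref{lem_moser}(i) with $y=v$, $\mu=1$ and $b=\na z$. Thus
$v\in L^p(Q_{\tm})$. Since $z$ is bounded, \eqref{basic} gives $-vz+\phi(u)\in L^p(Q_{\tm})$. By (P2) we
have $z\in W_{\tm}$, and by (P1) the gradient $\na z$ is bounded. Now Lemma \ref{lem_moser}(ii) shows that
$v$ is bounded, and Lemma \ref{lem_max} with $\beta=|\na z|$ and $h=v|\Delta z|$ gives $v\in W_{\tm}$.
\end{proof}

The same two steps now work for the tumor cells.

\begin{Lemma}\label{lem_a}
If $\tm<\infty$, then $a\in W_{\tm}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_v}, (P1) and \eqref{basic}, the functions $v$, $\na v$ and $w$ are bounded. Hence so are
$\rho$, $1/\rho$ and $\kappa\na v$. Moreover, $|\rho_t|\le C(|v_t|+|w_t|)$, so
$\|\rho_t\|_2\in L^4(0,\tm)$ by Lemma \ref{lem_v} and \eqref{basic}. Lemma \ref{lem_moser}(ii), applied to
\eqref{div}, shows that $a$ is bounded.

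It follows from \eqref{F} that $|F|\le C(1+|\na w|)(1+|\na a|)$. Thus Lemma \ref{lem_max} applies to $a$
with $\beta=C(1+|\na w|)$ and $h=C(|\Delta v|+|v_t|)$, and gives
\begin{equation}\label{last}
\|a\|_{W_t}^p+\int_0^t\io|\na a|^{2p}\le C+C\int_0^t\io|\na w|^{2p}\qquad\text{for all }t\in(0,\tm).
\end{equation}
Since $G_a$, $G_v$, $G_w$ and $\na v$ are bounded, \eqref{gradw} shows that
$|\na w(x,t)|\le C+C\int_0^t|\na a(x,s)|\,ds$. By H\"older's inequality and \eqref{last},
\[
\io|\na w(\cdot,t)|^{2p}\le C+C\int_0^t\io|\na a|^{2p}\le C+C\int_0^t\io|\na w|^{2p}
\qquad\text{for all }t\in(0,\tm).
\]
Gronwall's lemma bounds the left-hand side on $(0,\tm)$, and \eqref{last} then gives $a\in W_{\tm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\tm$ were finite, Lemmas \ref{lem_v} and \ref{lem_a} would contradict the last assertion of Lemma
\ref{lem_loc}. Hence $\tm=\infty$, and $(\rho a,v,w,z)$ is a global nonnegative classical solution of
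\eqref{0}. Any other such solution transforms into a $C^{2,1}$ solution of \eqref{0a} with the same data,
so uniqueness also follows from Lemma \ref{lem_loc}.
\end{proof}

\section{Discussion}

The proof rests on the single nonlinear inequality \eqref{idea}, together with conservation of mass and
linear theory. Several steps of \cite{SW} are no longer needed:
\begin{itemize}
\item the estimates for $\na\ln z$, $\na\ln v$ and $\na\ln u$;
\item the coupled functionals $\io v^2+\frac12\io|\na z|^4$ and $\io|\na a|^2+c\io|\na w|^4$;
\item the logarithmic Gagliardo--Nirenberg inequality and the heat semigroup estimates;
\item the recursion with varying exponents in the Moser iteration.
\end{itemize}

Convexity can also be dropped, by the trace argument used for consumption systems in \cite{JWZ}. In any
smoothly bounded planar domain, \eqref{convex} holds with the extra term $C\int_{\pO}|\na\sigma|^2$ on the
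right (\cite[Theorem 3.1.1.1]{Gr}). The trace inequality
$\int_{\pO}|\na\sigma|^2\le\varepsilon\io|D^2\sigma|^2+C_\varepsilon\io|\na\sigma|^2$ then gives
$\io|D^2\sigma|^2\le2A+C\io|\na\sigma|^2$, and the proof of Lemma \ref{lem_ineq} yields
$B\le3A+4I+C\io|\na\sigma|^2$. By \eqref{E},
\[
E'+B\le\io\phi^2(u)+C\Big(E+\frac{|\Omega|}e\Big).
\]
Lemma \ref{lem_ent} follows by Gronwall's lemma, and the rest of the proof is unchanged.

As in \cite{SW}, all bounds depend on the length of the time interval. The argument does not address the
stabilization suggested by the simulations in that paper.

\end{document}
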